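\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large\bf Holomorphic vertex operator algebras have\\ good reduction at almost all primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that an integral form of a holomorphic vertex operator algebra of central charge $c$, stable under changes of coordinate, is unimodular in all weights as soon as it is unimodular in the weights at most $c$. It is then generated by those weights. Consequently every holomorphic vertex operator algebra has a finitely generated unimodular form over a finitely generated ring, all of whose reductions are simple, rational and holomorphic. The Lee--Yang model has no such form.
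\end{abstract}

Dong and Zhang proved that a rational vertex operator algebra over $\C$ is finitely generated \cite{DZ}. It is natural to ask for the arithmetic version of this finiteness. A finite dimensional semisimple algebra is defined over a finitely generated ring and remains semisimple modulo almost all primes. For a vertex operator algebra nothing of the kind is formal: the invariant bilinear form has a determinant in every weight, and each of these infinitely many determinants may bring in new primes. In this paper we prove that for a holomorphic vertex operator algebra only the weights up to the central charge matter, and we deduce good reduction at almost all primes.

Integral forms go back to \cite{B}, where they are constructed for lattice vertex algebras. Forms for lattice and affine vertex operator algebras, and forms invariant under finite groups, are studied in \cite{DG2} and \cite{M}. A unimodular form of the moonshine module was needed for modular moonshine \cite{BR}, and was obtained over $\Z$ by Carnahan \cite{C}. These results rest on explicit constructions of the algebras concerned. To our knowledge, no existence theorem for unimodular forms of arbitrary holomorphic vertex operator algebras has been available, even after inverting finitely many primes.

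Representation theory in positive characteristic was developed in \cite{DR1}; see also \cite{LM} and \cite{G}. Whether rationality survives reduction has been decided in particular cases, such as the Virasoro algebra of central charge $1/2$ \cite{DR2}. On the other hand, Weyl modules for affine Lie algebras can become reducible modulo primes which are not small \cite{La}.

The argument of \cite{DZ} reads off the weight of a new generator from the action of the Virasoro element in Zhu's algebra. In characteristic $p$ this determines the weight only modulo $p$, so it gives no bound. We use modular invariance instead. From the first vectors on which the bilinear form degenerates, we build a two-point function on the torus and multiply its values at the points of order two or three. The product is a modular form whose reduction vanishes to high order at the cusp, and Sturm's bound \cite{S} limits the weight of the vectors.

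We should say what is not proved here. The question raised in \cite{DZ}, whether rationality implies $C_2$-cofiniteness, is not settled (see \cite{SY} for recent work), and $C_2$-cofiniteness is part of our definition of holomorphic. We also do not determine the finitely many exceptional primes. The restriction to holomorphic algebras cannot simply be dropped, as Proposition \ref{LY} shows.

\medskip
We begin with notation, following \cite{FHL} and \cite{Z}. Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra of central charge $c$ with $V_0=\C\one$ and $V_+=\bigoplus_{n>0}V_n\neq0$. In components the Jacobi identity reads
\begin{equation}\label{jac}
\sum_{i\ge0}\binom mi(u_{r+i}v)_{m+n-i}
=\sum_{i\ge0}(-1)^i\binom ri\big(u_{m+r-i}v_{n+i}-(-1)^rv_{n+r-i}u_{m+i}\big).
\end{equation}
The cases $r=0$ and $m=0$ are the commutator formula and the iterate formula. For homogeneous $u$ put $o_k(u)=u_{\wt u-1+k}$, and extend linearly. This operator lowers weights by $k$. We write $o=o_0$.

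We call $V$ {\em holomorphic} if it is rational and $C_2$-cofinite and $V$ is its only irreducible module. This is assumed until Proposition \ref{LY}. Then Zhu's algebra $A(V)=V/O(V)$ is $\C$, and $c$ is a positive multiple of $8$ \cite{Z}, \cite{DM}. Since $V$ is isomorphic to its contragredient, it has a nondegenerate symmetric invariant form with $(\one,\one)=1$ \cite{FHL}, \cite{L}. The adjoint of $o_k(u)$ is
\begin{equation}\label{adj}
o_k(u)^*=(-1)^{\wt u}\sum_{i\ge0}o_{-k}\big(L(1)^iu/i!\big).
\end{equation}
In particular
\begin{equation}\label{form}
(u,v)\one=(-1)^n\sum_{i\ge0}o_n\big(L(1)^iu/i!\big)v\qquad(u,v\in V_n).
\end{equation}

Next we recall changes of coordinate. Write a series $f(z)=a_0z+a_1z^2+\cdots$, with $a_0$ invertible, as $a_0\exp(\sum_{n>0}b_nz^{n+1}\frac d{dz})z$, and set
$$U(f)=a_0^{L(0)}\exp\Big(\sum_{n>0}b_nL(n)\Big).$$
Then $U(f\circ g)=U(f)U(g)$, $U(f)\one=\one$, and by Huang's formula (\cite{H}; see also \cite[Chapter 6]{FB})
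\begin{equation}\label{huang}
U(f)Y(u,z)U(f)^{-1}=Y\big(U(f_z)u,f(z)\big),\qquad f_z(t)=f(z+t)-f(z).
\end{equation}
If $a_0=1$ and the other $a_i$ are indeterminates, then $U(f)=\sum_\mu a^\mu U_\mu$, summed over the monomials $a^\mu=\prod a_i^{\mu_i}$. The operator $U_\mu$ lowers weights by $\sum i\mu_i$.

Let $R$ be a subring of $\C$. An {\em $R$-form} of $V$ is a graded $R$-submodule $\Lambda=\bigoplus\Lambda_n$, closed under all products $u_mv$, such that $\Lambda_0=R\one$ and each $\Lambda_n$ is a finitely generated $R$-module which spans $V_n$ over $\C$. We call $\Lambda$ {\em stable} if $U_\mu\Lambda\subset\Lambda$ for all $\mu$.

\begin{lem}\label{stable}
(1) Let $\Lambda$ be the vertex subalgebra over $R$ generated by a set $X$ of homogeneous vectors. If $U_\mu X\subset\Lambda$ for all $\mu$, then $U_\mu\Lambda\subset\Lambda$ for all $\mu$.

(2) A stable form $\Lambda$ is preserved by $L(\pm1)^i/i!$ and by $o_k(u)^*$ for $u\in\Lambda$, and $(\Lambda,\Lambda)\subset R$.
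\end{lem}

\pf (1) Let $a_0=1$ and $B=R[a_1,a_2,\dots]$. By (\ref{huang}),
$$U(f)x_mv=\Res_z z^mY(U(f_z)x,f(z))U(f)v.$$
Both $f(z)/z$ and $f'(z)$ are units of $B[[z]]$, and for $x\in X$ the vector $U(f_z)x$ is a $B[[z]]$-combination of elements of $\Lambda$. Now use induction on the length of $x^1_{m_1}\cdots x^k_{m_k}\one$.

(2) We have $L(-1)^iu/i!=u_{-i-1}\one$ and $e^{tL(1)}=U(z/(1-tz))$. The rest follows from (\ref{adj}) and (\ref{form}). \qed

Let $\Lambda$ be a stable form. Let $D_n\subset R$ be the nonzero ideal generated by the determinants $\det((u_i,v_j))$ of size $\dim V_n$ with $u_i,v_j\in\Lambda_n$. We call $\Lambda_n$ {\em unimodular} if $D_n=R$, and $\Lambda$ unimodular if every $\Lambda_n$ is.

By Cramer's rule, the $u_i$ form a basis of $\Lambda_n$ after such a nonzero determinant is inverted. So $\Lambda_n$ is unimodular exactly when it is projective and the bilinear form identifies it with its dual. In that case it contains every $v\in V_n$ with $(v,\Lambda_n)\subset R$. It also follows that over a discrete valuation ring, $\Lambda_n$ is always free on a basis of $V_n$.

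We also need the trace functions. With $q=e^{2\pi i\tau}$ and $x=e^w$, put
\begin{align*}
Z(u,\tau)&=\tr_Vo(u)q^{L(0)-c/24},\\
F(u,v;w,\tau)&=\sum_{k\in\Z}x^{-k}\,\tr_Vo_k(u)o_{-k}(v)q^{L(0)-c/24}.
\end{align*}
For $\gamma\in SL(2,\Z)$ with bottom row $(\gamma_{21},\gamma_{22})$ we write $\lambda=\gamma_{21}\tau+\gamma_{22}$. Set $\tilde u=U(e^z-1)u$. By (\ref{huang}), $u\mapsto\tilde u$ is an isomorphism from $V$ onto Zhu's square bracket vertex operator algebra. In this notation the results of \cite{Z} (see also \cite{DLM}) take the following form.

\begin{thm}\label{zhu}
Let $V$ be holomorphic.

(1) $Z(u,\tau)$ is holomorphic on the upper half plane. The series $F$ converges for $1<|x|<|q|^{-1}$. It extends to an elliptic function of $w$ for the lattice $2\pi i(\Z\tau+\Z)$, holomorphic in $(w,\tau)$ away from the lattice.

(2) For homogeneous $u$,
$$F(u,v;w,\tau)=\tr_Vo(u)o(v)q^{L(0)-c/24}
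+\sum_{i\ge0}Z(u_iv,\tau)\sum_{k\ne0}\binom{k+\wt u-1}{i}\frac{x^{-k}}{1-q^k}.$$

(3) There is a character $\rho$ of $SL(2,\Z)$ such that, for $u\in V_k$ and $v\in V_l$,
\begin{align*}
Z(\tilde u,\gamma\tau)&=\rho(\gamma)\lambda^kZ(\tilde u,\tau),\\
F(\tilde u,\tilde v;w/\lambda,\gamma\tau)&=\rho(\gamma)\lambda^{k+l}F(\tilde u,\tilde v;w,\tau).
\end{align*}
\end{thm}

A character of $SL(2,\Z)$ is determined by its value on $\tau\mapsto\tau+1$. For $\rho$ this value is $e^{-2\pi ic/24}$.

The series $e^z-1$ has every prime in its denominators, so the vectors $\tilde u$ are not integral. We therefore use a coordinate attached to a torsion point. Fix a prime $\ell$, put $\zeta=e^{2\pi i/\ell}$, and let
$$P=2\pi i(h-j\tau)/\ell,\qquad 0\le h,j<\ell,\quad(h,j)\ne(0,0),$$
so that $e^P=\zeta^hq^{-j/\ell}$. There is a unique series $t(w)=w+\cdots$ such that $t^{-\ell}$ is an elliptic function with divisor $\ell(P)-\ell(0)$. Let $f_{P,\tau}$ be its compositional inverse. Uniqueness gives
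\begin{equation}\label{cov}
f_{P/\lambda,\gamma\tau}(z)=\lambda^{-1}f_{P,\tau}(\lambda z).
\end{equation}

\begin{lem}\label{coord}
The coefficients of $g_P(z)=e^{f_{P,\tau}(z)}-1=z+\cdots$ are holomorphic in $\tau$ and have expansions in $\Z[1/\ell,\zeta][[q^{1/\ell}]]$.
\end{lem}

\pf Let $\Theta(x)=(1-x)\prod_{m\ge1}(1-q^mx)(1-q^m/x)(1-q^m)^{-2}$, so that $\Theta(qx)=-x^{-1}\Theta(x)$. With $y=e^{-P}$ put
$$S=-x^{j/\ell}\,\frac{\Theta(xy)}{\Theta(x)\Theta(y)}=w^{-1}+\cdots.$$
The periods $2\pi i$ and $2\pi i\tau$ multiply $S$ by $\zeta^j$ and $\zeta^h$. Its zeros and poles are simple, and lie at $P$ and $0$ modulo the lattice. Hence $t=1/S$.

In $B=\Z[1/\ell,\zeta][[q^{1/\ell}]]$ the element $\Theta(y)$ is a unit. Also $(1+v)^{j/\ell}\in\Z[1/\ell][[v]]$. So in the variable $v=x-1$ we have $t\in v+v^2B[[v]]$, and $g_P$ is the inverse of this series. \qed

We can now prove the main result.

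\begin{thm}\label{main}
Let $V$ be a holomorphic vertex operator algebra of central charge $c$, let $R\subset\C$ be a Noetherian ring, and let $\Lambda$ be a stable $R$-form of $V$. If $\Lambda_n$ is unimodular for $n\le c$, then $\Lambda$ is unimodular. If $2$ is invertible in $R$, the bound $c$ can be replaced by $c/2$.
\end{thm}

\pf Suppose that some $D_n$ lies in a maximal ideal $\mathfrak m$. Take $\ell=2$ if $2\notin\mathfrak m$, and $\ell=3$ otherwise. There is a discrete valuation ring $\cO\subset\C$ which contains $\zeta$ and dominates $R_{\mathfrak m}$. Let $\pi$ be a uniformizer, and note that $\ell$ is a unit of $\cO$.

Replace $\Lambda$ by $\cO\Lambda$, and let $n\ge1$ be the least weight in which it is not unimodular. It suffices to show that $n\le c/2$ if $\ell=2$, and that $n\le c$ if $\ell=3$.

\medskip
{\em Step 1: the degenerate vectors.} Let $\Lambda_n^\vee\subset V_n$ be the dual lattice of $\Lambda_n$. Choose $\phi,\phi'\in\Lambda_n^\vee$ such that $(\phi,\phi')=\delta^{-1}$ has the least possible valuation. Then $\delta\in\pi\cO$, and $\delta\Lambda_n^\vee\subset\Lambda_n$. Put
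$$I=\{v\in\Lambda\mid(v,\Lambda)\subset\delta\cO\},\qquad s=\delta\phi,\qquad s'=\delta\phi'.$$
Then $s,s'\in I_n$ and $(s,s')=\delta$.

By Lemma \ref{stable}(2), $I$ is preserved by the modes of $\Lambda$ and by $L(\pm1)^i/i!$. By skew symmetry, the modes of elements of $I$ map $\Lambda$ into $I$. The minimality of $n$ gives
\begin{equation}\label{low}
I_m=\delta\Lambda_m\qquad(m<n).
\end{equation}

Apply (\ref{form}) to $s,s'$. For $i\ge1$ we have $L(1)^is/i!\in\delta\Lambda$, while $o_n(\Lambda)s'\subset I_0=\delta\cO\one$. So those terms are divisible by $\delta^2$. The same holds with $s$ and $s'$ exchanged, and therefore
\begin{equation}\label{lead}
o_n(s)s'\equiv o_n(s')s\equiv(-1)^n\delta\one\pmod{\delta^2}.
\end{equation}

\medskip
{\em Step 2: the change of coordinate.} Let $A=\cO[[q^{1/\ell}]]$ and $\Lambda_A=A\otimes_\cO\Lambda$. By Lemma \ref{coord} and stability, $U(g_P)^{\pm1}$ preserve $\Lambda_A$. Put $s_P=U(g_P)s$ and $s'_P=U(g_P)s'$. We claim that
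\begin{equation}\label{shape}
s_P=s+\kappa\one+\delta r,\qquad\kappa\in A,\quad r\in\bigoplus_{0<m<n}A\otimes\Lambda_m,
\end{equation}
and likewise for $s'_P$.

Let $u\in\Lambda$ be homogeneous and $k>0$. Multiply (\ref{huang}), for the inverse series of $g_P$, by $z^{\wt u+k-1}$ and take the residue. This expresses $U(g_P)^{-1}o_k(u)U(g_P)$ as an $A$-combination of modes $v_i$ with $v\in\Lambda$, $\wt v\le\wt u$ and $i\ge\wt u+k-1$. All these modes lower weights, so by (\ref{low}) they send $s$ into $\delta\Lambda$. Hence $o_k(u)s_P\in\delta\Lambda_A$.

By (\ref{form}), the component of $s_P$ of weight $m>0$ therefore pairs with $\Lambda_m$ into $\delta A$. For $m<n$ it is then divisible by $\delta$, since $\Lambda_m$ is unimodular. The component of weight $n$ is $s$. This proves (\ref{shape}).

\medskip
{\em Step 3: a modular function.} Define the holomorphic function
$$H_P(\tau)=Z(\one,\tau)F(s_P,s'_P;P,\tau)-Z(s_P,\tau)Z(s'_P,\tau).$$
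We have $s_P=U(e^z-1)U(f_{P,\tau})s$. By (\ref{cov}),
$$U(f_{P/\lambda,\gamma\tau})=\lambda^{-L(0)}U(f_{P,\tau})\lambda^{L(0)}.$$
So passing from $(P,\tau)$ to $(P/\lambda,\gamma\tau)$ multiplies the weight $m$ component of $U(f_{P,\tau})s$ by $\lambda^{n-m}$. Theorem \ref{zhu}(3) now gives
\begin{equation}\label{Hmod}
H_{P/\lambda}(\gamma\tau)=\rho(\gamma)^2\lambda^{2n}H_P(\tau).
\end{equation}

Moreover $q^{c/12}H_P\in A$ for every $P$. For $j\ne0$ this is visible in the expansion (\ref{exp}) below. For $j=0$ use Theorem \ref{zhu}(2). The inner sum there is
$$\sum_{k>0}\binom{k+\wt u-1}{i}x^{-k}\ \in\ \Z\big[x^{-1},(1-x^{-1})^{-1}\big]$$
plus a power series in $q$ with coefficients in $\Z[x^{\pm1}]$, which converges for $|q|<|x|<|q|^{-1}$. We may substitute $x=\zeta^h$, because $1-\zeta^{-h}$ is a unit of $\cO$.

\medskip
{\em Step 4: the order of vanishing.} Since $F(\one,v)=F(v,\one)=Z(v)$, the function $H_P$ does not change when multiples of $\one$ are added to $s_P$ or $s'_P$. By (\ref{shape}) we may compute it with
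$$\sigma=s+\delta r,\qquad\sigma'=s'+\delta r',$$
which lie in $A\otimes I$. Let $j\ne0$. Then $x=e^P$ is in the domain of convergence, and
\begin{equation}\label{exp}
q^{c/24}F(\sigma,\sigma';P,\tau)=\sum_{a,b\ge0}T_{a,b}\,\zeta^{h(a-b)}q^{((\ell-j)a+jb)/\ell},
\end{equation}
where $T_{a,b}=\tr_{V_a}o_{b-a}(\sigma)o_{a-b}(\sigma')\in A$. This is the trace of a composite $\Lambda_a\to\Lambda_b\to\Lambda_a$, with scalars extended to $A$, and both maps have their images in $A\otimes I$.

If $a,b<n$, both maps are divisible by $\delta$ by (\ref{low}), so $T_{a,b}\in\delta^2A$. If $\max(a,b)\ge n$, the exponent of $q$ in (\ref{exp}) is at least $n/\ell$. Equality holds only for $(a,b)=(0,n)$ with $j=1$, and for $(a,b)=(n,0)$ with $j=\ell-1$.

Now $o_{-n}(\sigma')\one\in s'+\delta\Lambda_A$. Also $o_n(s)\Lambda_n$ and $o_n(\Lambda)s'$ lie in $\delta\cO\one$. The same statements hold with primed and unprimed letters exchanged. So (\ref{lead}) yields
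$$T_{0,n}\equiv T_{n,0}\equiv(-1)^n\delta\pmod{\delta^2A}.$$
Finally, $\tr_{V_a}o(\sigma)$ and $\tr_{V_a}o(\sigma')$ are divisible by $\delta$ for $a<n$. Hence $q^{c/12}Z(\sigma)Z(\sigma')\in\delta^2A+q^nA$. Altogether
\begin{equation}\label{order}
q^{c/12}H_P\in\epsilon\,\delta\,q^{n/\ell}+\delta^2A+q^{(n+1)/\ell}A\qquad(j\ne0).
\end{equation}
Here $\epsilon=\pm2$ if $\ell=2$, and $\epsilon$ is a root of unity if $\ell=3$. In both cases $\epsilon$ is a unit of $\cO$.

\medskip
{\em Step 5: Sturm's bound.} By (\ref{order}), $H_P\ne0$ when $j\neq0$. As $SL(2,\Z)$ is transitive on the points of order $\ell$, (\ref{Hmod}) shows that $H_P\ne0$ for all $P$. Let $\pi^{e_P}$ be the largest power of $\pi$ dividing $q^{c/12}H_P$ in $A$.

If $j\ne0$, then $\pi^{e_P}$ divides $\delta$ by (\ref{order}). So the reduction of $\pi^{-e_P}q^{c/12}H_P$ modulo $\pi$ has order at least $n/\ell$ in $q$. There are $d=\ell^2-1$ points $P$, and $\ell(\ell-1)$ of them have $j\ne0$. Consider
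$$\Psi=\eta(\tau)^{2cd}\prod_P\pi^{-e_P}H_P(\tau).$$
The characters of $\eta^{2cd}$ and of the product cancel. So by (\ref{Hmod}), $\Psi$ is a holomorphic modular form for $SL(2,\Z)$ of weight $k=d(2n+c)$, with coefficients in $\cO$. Its reduction modulo $\pi$ is a product of nonzero series. It is therefore nonzero, of order at least $(\ell-1)n$.

The forms of weight $k$ have a basis $q^i+O(q^{i+1})$, with $0\le i<\dim M_k\le k/12+1$, whose members have integer coefficients. Thus a nonzero reduction has order at most $k/12$, which is Sturm's bound. We obtain
$$(\ell-1)n\le(\ell^2-1)(2n+c)/12 .$$
This says $n\le c/2$ for $\ell=2$, and $n\le c$ for $\ell=3$. \qed

The theorem gives an integral analogue of the main result of \cite{DZ}, with an explicit bound and with no primes excluded.

\begin{coro}\label{gen}
Let $V$ be holomorphic, and let $R\subset\C$ be a Noetherian ring which is not a field. Every stable unimodular $R$-form $\Lambda$ of $V$ is generated by $\bigoplus_{n\le c}\Lambda_n$.
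\end{coro}

\pf Let $\Lambda'$ be the subalgebra generated by these weights, and let $\mathfrak m$ be a maximal ideal of $R$. By Lemma \ref{stable}(1), $\Lambda'+\mathfrak m\Lambda$ is a stable form. It agrees with $\Lambda$ in weights at most $c$, so it is unimodular by Theorem \ref{main}. Since $(\Lambda,\Lambda)\subset R$, it equals $\Lambda$. Now apply Nakayama's lemma in each weight. \qed

We turn to existence and to the reductions. Vertex algebras over an arbitrary field, and their admissible (that is, $\Z_{\geq0}$-graded) modules, are defined by means of (\ref{jac}) as in \cite{DR1}. In positive characteristic, $C_2(W)$ denotes the span of all $u_{-m}v$ with $m\ge2$.

\begin{thm}\label{good}
Let $V$ be a holomorphic vertex operator algebra. There are a finitely generated ring $R\subset\C$ and a finitely generated, stable, unimodular $R$-form $\Lambda$ containing $\omega$, with the following property. For every homomorphism from $R$ to a field $\Bbbk$, the algebra $W=\Bbbk\otimes_R\Lambda$ satisfies:

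(1) $\dim_\Bbbk W_n=\dim V_n$ for all $n$, and $W$ is simple and $C_2$-cofinite;

(2) every admissible $W$-module is a direct sum of copies of $W$.

\noindent If $V$ is defined over a number field $K$, one can take $R=\cO_K[1/m]$ for some positive integer $m$.
\end{thm}

A finitely generated subring of $\C$ maps to fields of all but finitely many prime characteristics. This is the sense in which $V$ has good reduction at almost all primes.

\medskip
\pf Choose $N\ge c$ such that $V_n\subset C_2(V)$ for $n>N$, and let $X$ be a homogeneous basis of $V_1\oplus\cdots\oplus V_N$. The monomials
$$x^1_{-n_1}\cdots x^k_{-n_k}\one\qquad(x^i\in X,\ n_i\ge1)$$
span $V$ \cite{GN}. Let $\Lambda$ be their span over $R$. Any given vector of $V$ lies in $\Lambda$ once finitely many numbers are adjoined to $R$.

For $j\ge2$ put $u\circ_jv=\sum_i\binom{\wt u}{i}u_{i-j}v$. The vectors $u\circ_2v$ span $O(V)$, and $O(V)=V_+$ because $A(V)=\C$. So there is a finitely generated $R$ for which the following finitely many conditions hold.
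\begin{enumerate}
\item[(a)] $\Lambda$ contains $\omega$, and it contains $x_iy$ and $U_\mu x$ for all $x,y\in X$, $i\ge0$ and all $\mu$.
\item[(b)] $N!$ and the Gram determinants of $X\cap V_n$, for $n\le N$, are units of $R$.
\item[(c)] Each $x^1_{-1}\cdots x^k_{-1}\one$ with weight in $(N,2N]$ is an $R$-combination of vectors $u_{-2}v$ with $u,v\in\Lambda$.
\item[(d)] Each $x\in X$ is an $R$-combination of vectors $u\circ_2v$ with $u,v\in\Lambda$.
\end{enumerate}
If $V$ is defined over $K$, all these choices can be made over $K$.

\medskip
We first check that $\Lambda$ is closed under products. Call $\sum\wt x^i$ the height of a monomial; it is at most the weight. We claim that for monomials $u,v$ of heights $p,p'$, the vector $u_mv$ is an $R$-combination of monomials of height at most $p+p'$. Use induction on $p+p'$, and then on the length of $u$.

Let $u=x\in X$. The claim is clear unless $m\ge0$ and $v=y_{-n}v'$. In that case
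$$x_mv=y_{-n}x_mv'+\sum_i\binom mi(x_iy)_{m-n-i}v'.$$
By (a), $x_iy$ is a combination of monomials of height less than $\wt x+\wt y$, so the induction applies. For $u=x_{-n}u'$, the iterate formula reduces the claim to the claims for $x$ and $u'$.

Thus $\Lambda$ is an $R$-form. It is stable by (a) and Lemma \ref{stable}. By (b), $\Lambda_n$ is unimodular with basis $X\cap V_n$ for $1\le n\le N$. So $\Lambda$ is unimodular by Theorem \ref{main}.

\medskip
It follows that $\dim W_n=\dim V_n$ and that the invariant form on $W$ is nondegenerate. By (\ref{form}), applied to the component of highest weight, every nonzero vector of $W$ generates $\one$. So $W$ is a simple $W$-module.

The commutator formula shows that $x_{-1}C_2(W)\subset C_2(W)$. Hence $C_2(W)$ contains every monomial with some $n_i\ge2$. By (c) it also contains every remaining monomial of weight greater than $N$. This proves (1).

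Moreover, $u\circ_jv$ is $u_{-j}v$ plus terms of smaller positive weight. So (d) and induction on the weight show that $W_+$ is spanned by the vectors $u\circ_jv$.

\medskip
For (2), let $M=\bigoplus_{n\ge0}M(n)$ be an admissible module. Call a homogeneous $w\in M$ {\em singular} if $o_k(u)w=0$ for all $u\in W$ and $k>0$. We claim that a singular vector satisfies
\begin{equation}\label{vac}
u_iw=0\qquad(u\in W,\ i\ge0).
\end{equation}
Take $m=\wt u$, $r=-j$ and $n=\wt v+j-2$ in (\ref{jac}). The left side is $o(u\circ_jv)$, and every term on the right ends in a mode that lowers degrees. Hence $o(W_+)w=0$. In particular $L(0)$ kills every singular vector.

Next we show, by induction on $k<N$, that $o_{-k}(u)w=0$ whenever $\wt u>k$. The case $k=0$ has just been proved. For $k,l>0$,
$$o_l(v)o_{-k}(u)w=\sum_{0\le i\le l+\wt v-1}\binom{l+\wt v-1}{i}o_{l-k}(v_iu)w,$$
and here $\wt v_iu>k-l$. Each term vanishes, by singularity if $l>k$ and by induction if $l\le k$. So $o_{-k}(u)w$ is singular, and $L(0)$ kills it. But $L(0)$ acts on it as $k$, which is invertible by (b). Hence it is zero.

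This proves (\ref{vac}) for $u\in X$, and the iterate formula extends it to all $u$.

By (\ref{vac}) and the iterate formula, $v\mapsto v_{-1}w$ is a module map $W\to M$. Let $\Omega=\bigoplus\Omega(r)$ be the span of the singular vectors. The resulting map $W\otimes\Omega\to M$ is injective, because the singular vectors of $W\otimes\Omega$ lie in $\one\otimes\Omega$. We identify $W\otimes\Omega$ with its image, and it remains to show that this is all of $M$.

Formula (\ref{adj}) makes $M^*=\bigoplus M(n)^*$ an admissible module. Indeed, the proof in \cite{FHL} uses only the Jacobi identity on $M$ and conjugation formulas for $e^{zL(1)}$ on the algebra. These hold in $\Lambda$, and hence in $W$ (compare \cite{LM}).

Suppose that $W\otimes\Omega$ contains $M(r)$ for all $r<n$. For such $r$ let $p_r:M(r)\to\Omega(r)$ be the projection along $W_+\otimes\Omega$. It kills the images of all modes that raise degrees. So for $\xi\in\Omega(r)^*$ the functional $\xi p_r$ is a singular vector of $M^*$. The transpose of the corresponding map $W\to M^*$ is a module map $\psi_\xi:M\to W^*\cong W$, given on $y\in M(r+k)$ by
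$$(v,\psi_\xi(y))=\xi p_r\big(o_{-k}(v)^*y\big)\qquad(v\in W_k).$$
On $W\otimes\Omega$ we have $\psi_\xi=1\otimes\xi$, where $\xi$ is extended by zero to the other $\Omega(r')$. Thus these maps separate the vectors of degree less than $n$.

Given $y\in M(n)$, put
$$y'=\sum_{r<n}\sum_ie^i\otimes p_r\big(o_{r-n}(e_i)^*y\big),$$
where $\{e_i\}$ and $\{e^i\}$ are dual bases of $W_{n-r}$. Then every $\psi_\xi$ kills $y-y'$. So it also kills $o_k(u)(y-y')$, and this vector must vanish for $k>0$. Hence $y-y'\in\Omega$, and $y\in W\otimes\Omega$. \qed

Theorem \ref{good} passes to finite orbifolds.

\begin{coro}\label{orb}
Let $V$ be holomorphic and let $G$ be a finite group of automorphisms. In Theorem \ref{good} one can choose $\Lambda$ invariant under $G$, in such a way that $\Lambda^G$ is a unimodular form of $V^G$ all of whose reductions are simple.
\end{coro}

\pf Enlarge $R$ so that $GX\subset\Lambda$ and $|G|$ is a unit. Then $\Lambda^G$ is a stable form of $V^G$ and an orthogonal direct summand of $\Lambda$, so it is unimodular. Simplicity follows from (\ref{form}) as before. \qed

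A second application concerns automorphisms. Over $\C$, the automorphism group of a finitely generated vertex operator algebra is algebraic \cite{DG1}. As usual, automorphisms preserve the grading and $\omega$.

\begin{coro}
For the form $\Lambda$ constructed in Theorem \ref{good}, the functor $B\mapsto\Aut(B\otimes_R\Lambda)$ is an affine group scheme of finite type over $R$. If $\Aut(V)$ is finite, $R$ can be chosen so that every reduction of $\Lambda$ has automorphism group $\Aut(V)$.
\end{coro}

\pf Let $E=\bigoplus_{1\le n\le N}\Lambda_n$. An automorphism is determined by its restriction to $B\otimes E$. By unimodularity, a vector of $B\otimes\Lambda$ is zero exactly when all its images under words in the modes of $E$ have zero component along $\one$. Hence a graded linear automorphism of $B\otimes E$ fixing $\omega$ extends if and only if it preserves all the multilinear forms $(\one,x^1_{m_1}\cdots x^k_{m_k}\one)$. These conditions define a closed subgroup scheme of $GL(E)$.

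If $\Aut(V)$ is finite, choose $\Lambda$ invariant under it. Group schemes in characteristic zero are reduced, so our scheme is the constant group $\Aut(V)$ over the fraction field of $R$. The same is then true after inverting one element of $R$. \qed

We end by showing that rationality and $C_2$-cofiniteness alone do not give good reduction. The Lee--Yang model is the Virasoro vertex operator algebra $L(-22/5,0)$. It has both properties and has two irreducible modules.

\begin{prop}\label{LY}
The algebra $L(-22/5,0)$ has no finitely generated unimodular form over a finitely generated subring of $\C$.
\end{prop}

\pf Suppose that $\Lambda$ is such a form over $R$. After adjoining finitely many numbers to $R$, including $1/10$, we may assume that $\Lambda$ is the $R$-span of the vectors $L(-n_1)\cdots L(-n_k)\one$.

Let $\varphi$ be the lowest weight vector of the irreducible module of weight $h=-1/5$. Write the intertwining operator into the vacuum module as $\mathcal Y(\varphi,x)\varphi=\sum_{n\ge0}\chi_nx^{n-2h}$, with $\chi_0=\one$. Then
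$$L(k)\chi_n=(n-k+(k-1)h)\chi_{n-k}\qquad(k>0).$$
So $(\chi_n,\Lambda)\subset R$, and unimodularity gives $(\chi_n,\chi_n)\in R$. The second order differential equation of \cite{BPZ} for the four-point function of $\varphi$ gives
$$\sum_{n\ge0}(\chi_n,\chi_n)x^n=(1-x)^{1/5}\,{}_2F_1(2/5,3/5;6/5;x).$$
As $(1-x)^{-1/5}\in\Z[1/5][[x]]$, the ring $R$ contains
$$\prod_{i=0}^{n-1}\frac{(5i+2)(5i+3)}{5(5i+6)(i+1)}$$
for every $n$. Let $p\equiv1\pmod5$ be a prime and take $n=(p-1)/5$. Every factor of the numerator is less than $p$, while the last factor $5i+6$ equals $p$. So $1/p\in R$ for infinitely many primes $p$. This is impossible in a finitely generated ring. \qed

\end{document}
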